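\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fa{\mathfrak a}
\newcommand\fz{\mathfrak z}
\newcommand\Osc{\mathrm{Osc}}
\newcommand\Id{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\begin{document}
\title{An elementary proof of Kath's criteria for lattices\\ in Lie groups with a bi-invariant metric of index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kath determined which simply-connected, indecomposable, solvable Lie groups with a bi-invariant metric of index 2 contain a cocompact lattice. We give a short, self-contained proof of her criteria, for both one- and two-dimensional centre. A commutator argument replaces the structure theory of lattices in solvable and nilpotent groups. A perturbation of the symplectic form replaces the arithmetic of integral symplectic matrices. One formula then gives a lattice in all cases.
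\end{abstract}

\section{Introduction}

Baues and Globke \cite{BG} showed that compact pseudo-Riemannian manifolds with a transitive, connected, solvable group of isometries arise as quotients of solvable Lie groups with bi-invariant metric by lattices. This makes it desirable to know which of these groups have a lattice. Here and below, a lattice is a discrete cocompact subgroup. In the Lorentzian case the relevant groups are the oscillator groups, whose lattices were studied by Medina and Revoy \cite{MR} and by Fischer \cite{F}.

For index two, the classification in \cite{BK,KO0} yields three families of groups, $\Osc_{1,q}(1,\mu)$, $\Osc^2_q(\mu)$ and $D_q(\mu)$, and Kath \cite{K} settled the existence problem for all of them. In the first family the parameters $\mu_1,\dots,\mu_q$ are real numbers, and the answer involves Salem numbers, see Theorem~\ref{T1}. In the other two they are linear forms on $\RR^2$, which have to lie in a common lattice, see Theorem~\ref{T2}. The lattices of $\Osc_{1,0}$ were later classified by Galiay and Kath \cite{GK}.

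The purpose of this note is to simplify the proof of these two theorems. We keep the outline of \cite{K}, which reduces the problem to invariant lattices in a vector space $V$. We also keep her use of Kronecker's theorem and the product form of her lattices. The three main steps are done differently.

First, \cite{K} obtains an invariant lattice in $V$ from Mostow's theorem that a lattice meets the nilradical in a lattice \cite[Cor.~3.5]{Ra}, followed by a theorem of Malcev \cite{Mal}. We need neither result. Commutators with one fixed element supply enough vectors, and commutators of these vectors show that they form a discrete set (Lemma~\ref{Lnec}).

Second, the existence proof for $\Osc_{1,q}(1,\mu)$ in \cite{K} rests on a lemma of Kath and Olbrich \cite[Lemma 7.1]{KO}, which provides an invariant lattice on which a given symplectic form is integral. Its proof reduces to irreducible characteristic polynomials $f$, uses the realisation of self-reciprocal polynomials by integral symplectic matrices \cite{Ki}, and needs a further argument in $\ZZ[x]/(f)$. We start instead from any invariant lattice, approximate the form by a rational invariant one, and remove the error by a square root (Lemma~\ref{Lsymp}). No polynomial occurs in this argument.

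Third, we use coordinates in which all three families have the same multiplication law. The separate constructions in \cite{K} then become a single one (Lemma~\ref{Lsuf}).

The individual devices are classical. The discreteness argument is the usual one for Heisenberg groups. Rational invariant forms are used in a similar spirit for flat manifolds in \cite{LR,McR}, and the square root is a linear analogue of Moser's trick \cite{Mo}. Our contribution is to combine them into a complete proof. Beyond linear algebra and basic Lie theory, it uses only Kronecker's theorem, whose short proof we recall.

\section{Lie groups with bi-invariant metric of index 2}

\subsection{The Lie algebras}

Each Lie algebra is built from an abelian Lie algebra $\fl$, a representation $\rho$ of $\fl$ by skew-symmetric maps of a pseudo-Euclidean space $V$, and an alternating form $\alpha$ on $\fl$ with values in $\fa_0\in\{0,\RR\}$. We use the following data, where $q\ge0$ and $\CC^q$ carries its standard Euclidean product.
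\begin{enumerate}
\item[(i)] $\fl=\RR$, $V=\RR^{1,1}\oplus\CC^q$, $\fa_0=0$ and $\rho(t)=tL$. Here $L(x,y)=(y,x)$ on $\RR^{1,1}$ and $L=\diag(i\mu_1,\dots,i\mu_q)$ on $\CC^q$, with $\mu_j\in\RR\setminus\{0\}$.
\item[(ii)] $\fl=\RR^2$, $V=\CC^q$, $\fa_0=0$ and $\rho(t)=\diag(i\mu_1(t),\dots,i\mu_q(t))$, with $\mu_j\in\fl^*$.
\item[(iii)] $\fl$, $V$ and $\rho$ are as in (ii), but $\fa_0=\RR$ and $\alpha=\det$.
\end{enumerate}
In every case $V$ is an orthogonal sum of $\rho$-invariant real planes, which we call the coordinate planes. Put $\fz:=\fl^*$, and define $\omega(v,v')\in\fz$ and $t^\flat\in\fz$ by
$$\omega(v,v')(t):=\langle\rho(t)v,v'\rangle,\qquad t^\flat:=\alpha(t,\cdot).$$
The form $\omega$ is alternating and invariant under all $e^{\rho(t)}$. On $\fg:=\fz\oplus\fa_0\oplus V\oplus\fl$ we set
$$[v,v']=\omega(v,v'),\quad [t,v]=\rho(t)v,\quad [t,t']=\alpha(t,t'),\quad [t,s]=-st^\flat$$
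for $v,v'\in V$, $t,t'\in\fl$, $s\in\fa_0$. All other brackets between the summands vanish.

By \cite{KO0}, see also \cite[Section 2]{K}, every non-simple indecomposable metric Lie algebra of index 2 is one of these. It is of type (i) if its centre is one-dimensional, and of type (ii) or (iii) otherwise. This explains the choice of the three families but is not used in the proofs.

\subsection{The Lie groups}

Let $G$ be the simply-connected group with Lie algebra $\fg$. As in \cite{K}, it is called $\Osc_{1,q}(1,\mu)$, $\Osc^2_q(\mu)$ or $D_q(\mu)$ in cases (i), (ii) and (iii), respectively. For $q=0$, the first and the last are written $\Osc_{1,0}$ and $D_0$.

The ideal $\fn=\fz\oplus V$ and the subalgebra $\fh=\fz\oplus\fa_0\oplus\fl$ span $\fg$ and intersect in $\fz$. Both are nilpotent of step at most three. Hence they become simply-connected groups $N$ and $H$ under the Baker--Campbell--Hausdorff product
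$$X\cdot Y=X+Y+\tfrac12[X,Y]+\tfrac1{12}[X-Y,[X,Y]].$$
Let $(z,s,t)\in H$ act on $N$ by $\Id_\fz\oplus e^{\rho(t)}$. Identifying the two central copies of $\fz$ in $N\rtimes H$ gives a simply-connected group with Lie algebra $\fg$, that is, $G$. Write $(z,s,v,t)$ for the product of $(0,v)\in N$ and $(z,s,t)\in H$. Then $G=\fz\times\fa_0\times V\times\fl$ and
\begin{equation}\label{mult}
(z,s,v,t)(z',s',v',t')=\big(z+z'+\zeta,\ s+s'+\tfrac12\alpha(t,t'),\ v+e^{\rho(t)}v',\ t+t'\big),
\end{equation}
where
\begin{equation}\label{zeta}
\zeta=\tfrac12\,\omega(v,e^{\rho(t)}v')+\tfrac12\big(s\,t'^\flat-s'\,t^\flat\big)-\tfrac1{12}\,\alpha(t,t')(t-t')^\flat .
\end{equation}
The inverse of $(z,s,v,t)$ is $(-z,-s,-e^{-\rho(t)}v,-t)$. In cases (i) and (ii), all terms containing $s$, $s'$, $\alpha$ or $\flat$ are absent.

\section{Existence of lattices}

\subsection{Reduction to linear algebra}

In this subsection $G$ belongs to any of the three families. We say that a linear map $A$ preserves a lattice $\Lambda$ if $A\Lambda=\Lambda$.

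\begin{lm}\label{Lnec}
If $G$ has a lattice, then $\fl$ is spanned by elements $t$ for which $e^{\rho(t)}$ preserves a lattice in $V$.
\end{lm}

\begin{proof}
Let $\Gamma$ be a lattice in $G$ and $\bar\Gamma$ its image in the quotient group $\bar G=V\rtimes\fl$. By cocompactness, the $\fl$-components of the elements of $\bar\Gamma$ span $\fl$. So it suffices to fix $(a,t)\in\bar\Gamma$ and to show that $A:=e^{\rho(t)}$ preserves a lattice in $V$.

Let $W$ be the sum of the coordinate planes on which $A\ne\Id$. On each of them, both $A-\Id$ and $\rho(t)$ are invertible. Hence $W=(A-\Id)V=(A-\Id)W$, and $\omega$ is non-degenerate on $W$. The group
$$\Lambda:=\{v\in V\mid (v,0)\in\bar\Gamma\}$$
satisfies $A\Lambda=\Lambda$, as conjugation by $(a,t)$ shows. We prove that $\Lambda\cap W$ is a lattice in $W$. Since $A$ is the identity on the remaining planes, adding any lattice in their sum then finishes the proof.

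\emph{$\Lambda\cap W$ spans $W$.} By cocompactness there is a compact set $K\subset\bar G$ such that, for each $v\in V$, some $(c,u)\in K$ satisfies $(v,0)(c,u)=(v+c,u)\in\bar\Gamma$. Taking the commutator of $(a,t)$ with this element gives
$$(A-\Id)v+\big((A-\Id)c-(e^{\rho(u)}-\Id)a\big)\in\Lambda .$$
The second summand is bounded independently of $v$. Thus the subspace $W$ lies within bounded distance of the subspace $\Span\Lambda$, and is therefore contained in it. Consequently $(A-\Id)\Lambda\subset\Lambda\cap W$ spans $W$.

\emph{$\Lambda\cap W$ is discrete.} By (\ref{mult}), the commutator of $(z,s,v,0)$ and $(z',s',v',0)$ is $(\omega(v,v'),0,0,0)$. Hence $\omega(\Lambda,\Lambda)\subset\Gamma\cap\fz$. Choose a basis $w_1,\dots,w_m$ of $W$ in $\Lambda\cap W$. The linear map
$$W\longrightarrow\fz^m,\qquad w\longmapsto(\omega(w,w_1),\dots,\omega(w,w_m))$$
is injective and sends $\Lambda\cap W$ into the discrete group $(\Gamma\cap\fz)^m$.
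\end{proof}

For a lattice $T\subset\fl$, let $T^*:=\{z\in\fz\mid z(T)\subset\ZZ\}$ be the dual lattice.

\begin{lm}\label{Lsuf}
Suppose that $T\subset\fl$ and $\Lambda\subset V$ are lattices, that $e^{\rho(t)}\Lambda=\Lambda$ for all $t\in T$, and that $\omega(\Lambda,\Lambda)\subset T^*$. Then $G$ has a lattice.
\end{lm}

\begin{proof}
Choose $d>0$ with $\alpha(T,T)\subset d\ZZ$; in case (iii), take the covolume of $T$. Then $t^\flat\in dT^*$ for all $t\in T$. Put
$$\Gamma:=\tfrac{d^2}{12}T^*\times\tfrac d2\ZZ\times d\Lambda\times T\subset G,$$
omitting the second factor if $\fa_0=0$. For two elements of $\Gamma$, the three terms in (\ref{zeta}) lie in $\frac{d^2}2T^*$, $\frac{d^2}4T^*$ and $\frac{d^2}{12}T^*$. So $\Gamma$ is closed under multiplication. It is also closed under inversion, and it is discrete. Multiplying any $(z,s,v,t)\in G$ on the left by elements of $\Gamma$, we can move first $t$, then $(s,v)$ and finally $z$ into fixed bounded sets, without disturbing the earlier coordinates. Hence $\Gamma$ is cocompact.
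\end{proof}

\subsection{Groups with one-dimensional centre}

For $k\ge1$, let $F^+_{2k}$ be the set of monic irreducible polynomials $f\in\ZZ[x]$ of degree $2k$ which have real roots $r>1$ and $1/r$ and whose other roots lie on the unit circle. Thus $F_2^+$ consists of the polynomials $x^2-ax+1$ with integers $a\ge3$. For $k\ge2$ one obtains the minimal polynomials of the Salem numbers of degree $2k$.

Given $f\in F^+_{2\bar q+2}$ and $q\ge\bar q$, let $M_{f,q}$ be the set of all $\mu\in(\RR\setminus\{0\})^q$ for which
$$r^{\pm1},\ r^{\pm i\mu_1},\ \dots,\ r^{\pm i\mu_q}$$
are the roots of $f(x)(x-1)^{2(q-\bar q)}$, counted with multiplicity. This is the set denoted by the same symbol in \cite{K}. The listed numbers are the eigenvalues of $e^{(\ln r)L}$, so
\begin{equation}\label{char}
\mu\in M_{f,q}\quad\Longleftrightarrow\quad \det\big(x-e^{(\ln r)L}\big)=f(x)(x-1)^{2(q-\bar q)}.
\end{equation}

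\begin{theo}[Kath]\label{T1}
There is a lattice in $\Osc_{1,0}$. If $q>0$ and $\mu\in(\RR\setminus\{0\})^q$, then there is a lattice in $\Osc_{1,q}(1,\mu)$ exactly when $\mu\in M_{f,q}$ for some $0\le\bar q\le q$ and some $f\in F^+_{2\bar q+2}$.
\end{theo}

The next lemma shows that the integrality condition in Lemma~\ref{Lsuf} is no additional obstruction here.

\begin{lm}\label{Lsymp}
Let $\Omega$ be a symplectic form on a real vector space $V$, and let $A$ be a linear map leaving $\Omega$ invariant. If $A$ preserves some lattice in $V$, then it preserves a lattice $\Lambda$ with $\Omega(\Lambda,\Lambda)\subset\ZZ$.
\end{lm}

\begin{proof}
We may assume that $V=\RR^n$ and $A\ZZ^n=\ZZ^n$. The $A$-invariant alternating forms are the solutions of a homogeneous linear system with integer coefficients, so the rational ones are dense among them. Choose a rational one, $\Omega'$, so close to $\Omega$ that the map $P$ defined by $\Omega'(v,w)=\Omega(Pv,w)$ satisfies $\|P-\Id\|<1$ in operator norm.

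Since both forms are alternating, $\Omega(Pv,w)=\Omega(v,Pw)$. Since both are $A$-invariant, $PA=AP$. These two properties pass to the invertible map
$$S:=\sqrt P=\sum_{k\ge0}\binom{1/2}{k}(P-\Id)^k .$$
Hence $A$ preserves the lattice $S\ZZ^n$, and
$$\Omega(Sv,Sw)=\Omega(S^2v,w)=\Omega'(v,w).$$
Take $\Lambda:=mS\ZZ^n$, where $m$ is a common denominator of the entries of $\Omega'$.
\end{proof}

We also need Kronecker's theorem \cite{Kr}: \emph{if all roots of a monic polynomial in $\ZZ[x]$ have modulus one, then they are roots of unity.} Indeed, the companion matrix of an irreducible factor is diagonalisable over $\CC$ with eigenvalues of modulus one. Its powers form a bounded set of integer matrices, so two of them coincide.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\mu\in M_{f,q}$. For $q=0$ take $f=x^2-3x+1$, for which the right-hand side of (\ref{char}) holds as well. Put $t:=\ln r$ and $A:=e^{tL}$, and let $C_f$ be the companion matrix of $f$. Both $A$ and the integer matrix $\diag(C_f,I_{2(q-\bar q)})$ are diagonalisable over $\CC$. By (\ref{char}) they have the same characteristic polynomial, so they are conjugate over $\RR$. As $\det A=1$, it follows that $A$ preserves a lattice. The form $\Omega:=\langle tL\,\cdot\,,\cdot\rangle=\omega(\cdot,\cdot)(t)$ is symplectic because $L$ is invertible. Lemma~\ref{Lsymp} now gives a lattice $\Lambda$ which, together with $T=t\ZZ$, satisfies the assumptions of Lemma~\ref{Lsuf}. Hence the group has a lattice.

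Conversely, suppose that the group has a lattice. By Lemma~\ref{Lnec}, $A=e^{tL}$ preserves a lattice in $V$ for some $t>0$. After replacing $t$ by a multiple, we may assume that no eigenvalue of $A$ other than $1$ is a root of unity. The characteristic polynomial of $A$ is integral, with constant term $1$. Write it as $fg$ with monic $f,g\in\ZZ[x]$, where $f$ is the minimal polynomial of $r:=e^t$.

Apart from the simple eigenvalues $r^{\pm1}$, all eigenvalues of $A$ have modulus one. Since $|f(0)|=1$, the number $1/r$ must be a root of $f$. Thus all roots of $g$ have modulus one, and by Kronecker's theorem and the choice of $t$, $g$ is a power of $x-1$. Being irreducible, $f$ does not vanish at $\pm1$, so its roots on the unit circle form complex conjugate pairs. If there are $\bar q$ such pairs, then $\bar q\le q$ and $f\in F^+_{2\bar q+2}$, and (\ref{char}) gives $\mu\in M_{f,q}$.
\end{proof}

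\begin{re}
Lemma~\ref{Lsymp} implies \cite[Lemma 7.1]{KO} in full. That result asserts the existence of $\Lambda$ for every semisimple symplectic map with integral characteristic polynomial. Such a map has determinant one and is conjugate to a block diagonal sum of integral companion matrices, so it preserves a lattice.
\end{re}

\subsection{Groups with two-dimensional centre}

The following theorem is stated in \cite{K} for indecomposable groups. The proof does not need this assumption.

\begin{theo}[Kath]\label{T2}
Let $q\ge0$ and $\mu\in((\RR^2)^*)^q$, and let $G$ be $\Osc^2_q(\mu)$ or $D_q(\mu)$. There is a lattice in $G$ exactly when some lattice of $(\RR^2)^*$ contains all of $\mu_1,\dots,\mu_q$. In particular, there is a lattice in $D_0$.
\end{theo}

\begin{proof}
Every lattice of $\fl^*$ has the form $2\pi T^*$ for a lattice $T\subset\fl$, and
\begin{equation}\label{triv}
\mu_1,\dots,\mu_q\in2\pi T^*\quad\Longleftrightarrow\quad e^{\rho(t)}=\Id\ \text{ for all }t\in T.
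\end{equation}
Suppose that (\ref{triv}) holds for some $T$, and put $\Lambda:=(2\pi)^{-1/2}\,\ZZ[i]^q$. Since
$$\omega(v,v')=\sum_{j=1}^q\operatorname{Im}(\bar v_jv_j')\,\mu_j,$$
we have $\omega(\Lambda,\Lambda)\subset T^*$. By Lemma~\ref{Lsuf}, $G$ has a lattice.

Conversely, if $G$ has a lattice, then Lemma~\ref{Lnec} gives a basis $t_1,t_2$ of $\fl$ such that each $e^{\rho(t_k)}$ preserves a lattice in $V$. An orthogonal map of a Euclidean space that preserves a lattice has finite order. If $n$ is a common multiple of the two orders, then (\ref{triv}) holds for $T=n\ZZ t_1+n\ZZ t_2$.
\end{proof}

\end{document}
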